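\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An edge-deletion proof of the commonality of apices of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph $H$ is \emph{common} if no $2$-edge-colouring of a large complete
graph has asymptotically fewer monochromatic copies of $H$ than the
uniformly random one. A conjecture of Grzesik, Lee, Lidick\'y and Volec
asserts that all $k$-apices of connected Sidorenko graphs are common.
Using entropy, Chen recently proved commonality of the $k$-apices of all
trees and of all forests with average degree at least one. We give a short
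counting proof of these results: we delete the edges that lie in few
triangles, and recover the lost constant factor by taking tensor powers.
The same proof covers every Sidorenko graph whose average degree is at
least one and less than two.
\end{abstract}

\section{Introduction}\label{sec:introduction}

By Ramsey's theorem, a monochromatic copy of a fixed graph $H$ cannot be
avoided when the edges of a large complete graph $K_N$ are coloured red and
blue. The \emph{Ramsey multiplicity problem} asks how many such copies
there must be. If $H$ has $v(H)$ vertices and $e(H)\ge1$ edges, then a
uniformly random colouring has, in expectation,
$(2^{1-e(H)}-o(1))N^{v(H)}$ labelled monochromatic copies of $H$. We call
$H$ \emph{common} if every colouring has at least
$(2^{1-e(H)}-o(1))N^{v(H)}$ of them.

The triangle is common by a theorem of Goodman~\cite{G59}. The same was
conjectured for all complete graphs by Erd\H{o}s~\cite{E62} and for all
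graphs by Burr and Rosta~\cite{BR80}, but it fails for the triangle with a
pendant edge~\cite{S89}, for $K_4$~\cite{T89}, and indeed for all graphs
that contain $K_4$~\cite{JST96}. The main bipartite examples of common
graphs are the graphs with the Sidorenko property~\cite{S93}, which is
defined in Section~\ref{sec:preliminaries}.

Non-bipartite examples can be built from these by adding apex vertices.
The \emph{$k$-apex} $H^{+k}$ of a graph $H$ is the join of $H$ with an
independent set of size $k$. The case $k=1$ of the following conjecture is
a theorem of Sidorenko~\cite{S96}.

\begin{conj}[Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV}]
\label{conj:apices}
For all $k\ge1$, the $k$-apex of a connected graph with the Sidorenko
property is common.
\end{conj}

The conjecture was verified in~\cite{GLLV} for graphs with at most five
vertices. Kr\'al', Krnc and Lamaison~\cite{KKL} settled the case of trees
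for $k\le5$. Chen~\cite{Chen} then proved the next two theorems by the
entropy method.

\begin{thm}[Chen]\label{thm:tree}
If $T$ is a tree and $k\ge1$, then $T^{+k}$ is common.
\end{thm}

\begin{thm}[Chen]\label{thm:forest}
If $F$ is a forest with $q\ge1$ components and at least $2q$ vertices, and
$k\ge1$, then $F^{+k}$ is common.
\end{thm}

We give a simpler proof of both theorems. It takes place entirely in finite
graphs and needs neither entropy nor random homomorphisms. It also does not
need the base graph to be acyclic, so it gives the following more general
statement. The case $e(H)=v(H)-1$ and $k\le5$ was proved in~\cite{KKL}.

\begin{thm}\label{thm:general}
If $H$ has the Sidorenko property and $v(H)/2\le e(H)\le v(H)-1$, then
$H^{+k}$ is common for all $k\ge1$.
\end{thm}

Section~\ref{sec:preliminaries} contains three classical facts, with their
short proofs: Goodman's formula, the tensor power trick, and the Sidorenko
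property of forests. In Section~\ref{sec:proofs}, we describe the deletion
argument and its relation to earlier work, and prove the theorems.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and simple. We write $\hom(H,G)$ for the number of
\emph{homomorphisms} from $H$ to $G$, that is, maps $V(H)\to V(G)$ sending
edges to edges, and we put $t(H,G)=\hom(H,G)/v(G)^{v(H)}$. The graph $H$
has the \emph{Sidorenko property} if $t(H,G)\ge t(K_2,G)^{e(H)}$ for every
graph $G$ with at least one vertex.

Let $S_k=K_1^{+k}$ be the star with $k$ leaves and $B_k=K_2^{+k}$ the book
with $k$ pages, so that $B_1=K_3$. Let $d_G(x)$ be the degree of $x$, and
let $d_G(x,y)$ be the number of common neighbours of $x$ and $y$. Then
\begin{equation}\label{eq:counts}
 \hom(S_k,G)=\sum_x d_G(x)^k=\sum_{(x,y)}d_G(x)^{k-1},
 \qquad
 \hom(B_k,G)=\sum_{(x,y)}d_G(x,y)^k,
\end{equation}
where $(x,y)$ runs over the ordered pairs of adjacent vertices of $G$. To a
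graph $G$ containing a triangle we attach the three positive numbers
\begin{equation}\label{eq:parameters}
 \tau=\hom(K_3,G),\qquad
 \alpha=\frac{\tau}{\hom(K_2,G)},\qquad
 \beta=\frac{\tau}{\hom(S_2,G)}.
\end{equation}

\subsection{Common graphs and Goodman's formula}

We represent a red/blue colouring of $K_N$ by its \emph{colour graph} $G$,
the vertex-disjoint union of the red graph and the blue graph. Thus $G$ has
$2N$ vertices and average degree $(N-1)/2$. A homomorphism from a connected
graph $H$ to $G$ stays within one colour, and only $O(N^{v(H)-1})$ of these
maps are not injective. So a connected graph $H$ with at least one edge is
common if
\begin{equation}\label{eq:common}
 \hom(H,G)\ge\bigl(2^{1-e(H)}-o(1)\bigr)N^{v(H)}
\end{equation}
for all colour graphs $G$. Here and below, $o(1)$ tends to zero as
$N\to\infty$, uniformly over all colourings. For example, stars are common,
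since convexity gives
\begin{equation}\label{eq:stars}
 \hom(S_k,G)=\sum_x d_G(x)^k\ge 2N\Bigl(\frac{N-1}{2}\Bigr)^k.
\end{equation}

\begin{lem}[Goodman~\cite{G59}]\label{lem:goodman}
For large $N$, the colour graph $G$ of any colouring of $K_N$ contains a
triangle and satisfies
\[
 \tau\ge\bigl(\tfrac14-o(1)\bigr)N^3,\qquad
 \alpha\ge\bigl(\tfrac14-o(1)\bigr)N,\qquad
 \beta\ge\tfrac12-o(1).
\]
\end{lem}

\begin{proof}
Each of the $\tau/6$ monochromatic triangles of $K_N$ contains three
monochromatic two-edge paths, and every other triangle contains one. Hence
$\sum_x\binom{d_G(x)}{2}=\binom N3+\tau/3$. With $s=\hom(S_2,G)$, this
rearranges to Goodman's formula $2\tau=3s-N^3+N$. By~\eqref{eq:stars} we
have $N^3\le(2+o(1))s$, so
$\tau\ge(\frac12-o(1))s\ge(\frac14-o(1))N^3$. The bound on $\alpha$ follows
from $\hom(K_2,G)\le N^2$.
\end{proof}

\subsection{The tensor power trick}

The \emph{tensor power} $G^m$ has vertex set $V(G)^m$, with two vertices
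adjacent when they are adjacent in every coordinate. Call a nonnegative
graph parameter $f$ \emph{multiplicative} if $f(G^m)=f(G)^m$ for all $G$
and $m$. A map to $G^m$ is a homomorphism exactly when all its coordinates
are, so $\hom(H,\cdot)$ is multiplicative. Hence so are $\tau$, $\alpha$
and $\beta$.

\begin{lem}[Tensor power trick]\label{lem:tensor}
Let $f$ and $g$ be multiplicative parameters on a class of graphs closed
under tensor powers. If $f\ge cg$ on this class for some constant $c>0$,
then $f\ge g$ on this class.
\end{lem}

\begin{proof}
The hypothesis for $G^m$ says that $f(G)\ge c^{1/m}g(G)$. Let $m\to\infty$.
\end{proof}

The next lemma is well known; see~\cite{S93}. The idea of proving it by
tensor powers is due to Alon and Ruzsa~\cite{AR99}.

\begin{lem}\label{lem:forests}
Every forest has the Sidorenko property.
\end{lem}

\begin{proof}
The density of a forest is the product of the densities of its components,
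so it is enough to consider a tree $T$ with $e\ge1$ edges and a graph $G$
with average degree $D>0$. Repeatedly delete vertices of degree less than
$D/4$. This removes at most half of the edges. In the remaining graph, the
first edge of $T$ can be mapped in at least $v(G)D/2$ ways, and each
further vertex, in turn, in at least $D/4$ ways. Thus
$\hom(T,G)\ge4^{-e}v(G)D^e$, that is, $t(T,G)\ge4^{-e}t(K_2,G)^e$. Now
apply Lemma~\ref{lem:tensor}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof ideas}

Kr\'al', Krnc and Lamaison~\cite{KKL} use the Sidorenko property in common
neighbourhoods, followed by H\"older's inequality. For a tree $T$ on
$n\ge2$ vertices, their estimate reads, in our notation,
\[
 \hom(T^{+k},G)\ge\hom(B_k,G)
 \left(\frac{\hom(B_k,G)}{\hom(S_k,G)}\right)^{n-2}.
\]
To conclude, they need the ratio of books to stars in a colour graph to be
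at least $(2^{-k-1}-o(1))N$. They show that this is true for $k\le5$ and
false for $k=12$: a few vertices of large degree can carry many stars but
few books. Chen~\cite{Chen} therefore replaces the estimate by an entropy
computation, in which copies of a non-uniform random book are glued along
the tree.

We keep the estimate and apply it to a subgraph. After we delete the edges
that lie in too few triangles, compared with $\alpha$ and with the degrees
of their ends, the two sums in~\eqref{eq:counts} can be compared term by
term. The ratio of books to stars becomes at least a constant times
$\alpha\beta^{k-1}$, and Lemma~\ref{lem:goodman} bounds $\alpha\beta^{k-1}$
below by exactly the required $(2^{-k-1}-o(1))N$. The constant is the same
for all graphs $G$, however sparse, so tensor powers remove it from the
resulting bound on $\hom(T^{+k},G)$.

For forests, the bound we obtain (Lemma~\ref{lem:key}) is essentially
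Chen's key inequality \cite[Lemma~3.1]{Chen}, and the plan of combining
that inequality with Goodman's formula is also Chen's. Our contribution is
the proof of the inequality. Deleting edges of low codegree is a standard
device; the version closest to ours is the cleaning procedure of Gupta,
Roughgarden and Seshadhri \cite[Section~3.2]{GRS}. Proving a homomorphism
inequality up to a constant and then taking tensor powers follows Alon and
Ruzsa~\cite{AR99} and Conlon, Fox and Sudakov~\cite{CFS10}.

\subsection{Proofs of Theorems~\ref{thm:tree}, \ref{thm:forest}
and~\ref{thm:general}}

Fix $k\ge1$. The letters $\tau,\alpha,\beta$ always denote the
parameters~\eqref{eq:parameters} of the graph $G$, and never those of a
subgraph.

\begin{lem}[Deletion lemma]\label{lem:deletion}
Every graph $G$ containing a triangle has a subgraph $G'$ such that
\[
 \hom(B_k,G')\ge18^{-k}\tau\alpha^{k-1}
 \qquad\text{and}\qquad
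 \frac{\hom(B_k,G')}{\hom(S_k,G')}\ge18^{-k}\alpha\beta^{k-1}.
\]
\end{lem}

\begin{proof}
Give each edge $xy$ of $G$ the fixed weight
\[
 w(xy)=\frac{\alpha+\beta d_G(x)+\beta d_G(y)}{18}.
\]
As long as some edge $xy$ lies in fewer than $w(xy)$ triangles of the
current graph, delete it. Let $G'$ be the final graph. The number of
triangles destroyed is at most
\[
 \sum_{xy\in E(G)}w(xy)
 =\frac{\alpha\,e(G)+\beta\sum_x d_G(x)^2}{18}
 =\frac{\tau/2+\tau}{18}=\frac{\tau}{12}.
\]
Since $G$ has $\tau/6$ triangles, at least half of them survive, so
$\hom(K_3,G')\ge\tau/2$. Every edge $xy$ of $G'$ satisfies both
$d_{G'}(x,y)\ge\alpha/18$ and $d_{G'}(x,y)\ge\beta d_{G'}(x)/18$, and hence
\[
 d_{G'}(x,y)^k\ge(\alpha/18)^{k-1}d_{G'}(x,y)
 \qquad\text{and}\qquad
 d_{G'}(x,y)^k\ge18^{-k}\alpha\beta^{k-1}d_{G'}(x)^{k-1}.
\]
By~\eqref{eq:counts}, summing these inequalities over the ordered pairs of
adjacent vertices of $G'$ gives the two bounds.
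\end{proof}

Let $a(G)$ be the number of tuples in $V(G)^k$ whose entries have a common
neighbour. A tuple in $G^m$ has a common neighbour exactly when it has one
in each of the $m$ coordinates, so $a$ is multiplicative.

\begin{lem}[The key inequality]\label{lem:key}
Let $H$ have the Sidorenko property, and suppose that
\[
 q=v(H)-e(H)\ge1\qquad\text{and}\qquad r=2e(H)-v(H)\ge0.
\]
Then every graph $G$ containing a triangle satisfies
\begin{equation}\label{eq:key}
 \hom(H^{+k},G)\,a(G)^{q-1}
 \ge\bigl(\tau\alpha^{k-1}\bigr)^q\bigl(\alpha\beta^{k-1}\bigr)^r.
\end{equation}
\end{lem}

\begin{proof}
Take $G'$ from Lemma~\ref{lem:deletion}. Let $A$ range over the $k$-tuples
that have a common neighbour in $G'$, and let $J_A$ be the subgraph of $G'$
induced by the common neighbours of $A$ in $G'$. Mapping the apex vertices
first shows that $\sum_A\hom(L,J_A)=\hom(L^{+k},G')$ for each
$L\in\{K_1,K_2,H\}$. As $e(H)=q+r$, the Sidorenko property says that
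\[
 \hom(K_2,J_A)^{q+r}\le\hom(H,J_A)\cdot v(J_A)^r\cdot1^{q-1}.
\]
The right-hand side is a product of $1+r+(q-1)=q+r$ factors. Taking
$(q+r)$-th roots, summing over $A$ and applying H\"older's inequality, we
get
\[
 \hom(B_k,G')^{q+r}\le\hom(H^{+k},G')\,\hom(S_k,G')^r\,a(G')^{q-1}.
\]
Since $G'\subseteq G$, this and Lemma~\ref{lem:deletion} give
\begin{align*}
 \hom(H^{+k},G)\,a(G)^{q-1}
 &\ge\hom(B_k,G')^q\left(\frac{\hom(B_k,G')}{\hom(S_k,G')}\right)^r\\
 &\ge18^{-k(q+r)}\bigl(\tau\alpha^{k-1}\bigr)^q
      \bigl(\alpha\beta^{k-1}\bigr)^r.
\end{align*}
Both sides of~\eqref{eq:key} are multiplicative, and tensor powers of a
graph containing a triangle again contain a triangle. So
Lemma~\ref{lem:tensor} removes the factor $18^{-k(q+r)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tree}, \ref{thm:forest}
and~\ref{thm:general}]
Let $H$ be as in Theorem~\ref{thm:general}, and define $q\ge1$ and $r\ge0$
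as in Lemma~\ref{lem:key}. Then $v(H)=2q+r$ and $e(H)=q+r$. Let $G$ be the
colour graph of a colouring of $K_N$, with $N$ large. A tuple with a common
neighbour lies entirely in the red graph or entirely in the blue graph, so
$a(G)\le2N^k$. Lemmas~\ref{lem:key} and~\ref{lem:goodman} now give
\begin{align*}
 \hom(H^{+k},G)
 &\ge(1-o(1))\,(2N^k)^{1-q}
   \left(\frac{N^{k+2}}{4^k}\right)^{q}
   \left(\frac{N}{2^{k+1}}\right)^{r}\\
 &=(1-o(1))\,2^{1-e(H)-kv(H)}N^{v(H)+k}.
\end{align*}
The graph $H^{+k}$ is connected and has $v(H)+k$ vertices and $e(H)+kv(H)$
edges, so it is common by~\eqref{eq:common}. This proves
Theorem~\ref{thm:general}.

A forest with $q\ge1$ components and $n\ge2q$ vertices has $n-q$ edges, and
$n/2\le n-q\le n-1$. Hence Theorem~\ref{thm:forest} follows from
Theorem~\ref{thm:general} and Lemma~\ref{lem:forests}. Its case $q=1$ is
Theorem~\ref{thm:tree} for trees with at least two vertices. The $k$-apex
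of the one-vertex tree is $S_k$, which is common by~\eqref{eq:stars}.
\end{proof}

\begin{rem}
The hypothesis $2e(H)\ge v(H)$ in Theorem~\ref{thm:general} cannot be
weakened to $2e(H)\ge v(H)-1$, because $(K_2\sqcup K_1)^{+1}$ is not
common~\cite{S89}.
\end{rem}

\begin{rem}
Theorem~\ref{thm:general} allows base graphs with cycles, such as
$C_4\sqcup K_1$, which the gluing construction does not reach; see
\cite[Remark~3.4]{Chen}. It says nothing about connected base graphs with a
cycle, for which the exponent $q-1$ in H\"older's inequality would be
negative. In particular, we do not settle any new case of
Conjecture~\ref{conj:apices}.
\end{rem}

\section*{AI Declaration}
The argument was developed, and this paper was written, by the AI system
Claude, starting from the papers~\cite{Chen} and~\cite{KKL}.

\end{document}
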